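\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.75cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\kk}{\Bbbk}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\bfv}{\mathbf{v}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
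\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[The Eisenbud-Goto bound for abelian covers]{The Eisenbud-Goto bound for simplicial toric threefolds and abelian covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13D02, 13D45, 13F65, 14M25, 14E20}
\keywords{Castelnuovo-Mumford regularity, Noether normalization, simplicial toric ring, abelian cover, flow polytope}

\begin{document}

\begin{abstract}
Let $B$ be the coordinate ring of a nondegenerate simplicial projective toric variety of degree $e$ and codimension $c$. We prove the Eisenbud-Goto bound $\reg(B)\le e-c$ when the variety has dimension at most three, and in every dimension when it is Cohen-Macaulay outside a finite set. There is no restriction on the degree or on the characteristic. The second statement holds more generally when $B$ is an abelian cover of a linear Noether normalization. The proof replaces the short resolution of $B$ by a complex built from acyclic flows in a Cayley graph. We also show that the regularity of arbitrary abelian covers admits no polynomial bound in the degree.
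\end{abstract}

\maketitle

\section*{Introduction}

Let $\kk$ be an algebraically closed field, and let $I\subset R=\kk[x_1,\ldots,x_n]$ be a homogeneous prime ideal without nonzero linear forms. Set $B:=R/I$ and $X:=\operatorname{Proj}(B)$. We write $d$ for the Krull dimension of $B$, $c=n-d$ for its codimension and $e$ for its degree. Suppose that $B$ is finite over $A:=\kk[x_{c+1},\ldots,x_n]$, and let $\fm$ be the homogeneous maximal ideal of $A$. The minimal graded free resolution of $B$ over $A$ is known as the {\it short resolution}. It has length $d-\depth(B)$, and its shifts determine the Castelnuovo-Mumford regularity
\[\reg(B)=\max\{s+j \mid H^j_\fm(B)_s\ne 0\}.\]
Eisenbud and Goto \cite{EG} conjectured that
\begin{equation}\label{eq:EG}
\reg(B)\le e-c,
\end{equation}
or equivalently, that the shifts at the $i$-th step of the short resolution never exceed $e-c+i$.

\medskip

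This inequality holds when $B$ is Cohen-Macaulay \cite{EG} or Buchsbaum \cite{SV}, and when $X$ is a curve \cite{GLP}. McCullough and Peeva \cite{MP} disproved it in general, and Han and Kwak \cite{HK} showed that it already fails for surfaces. The toric case has remained open. It is known in codimension two \cite{PS}, and an exponential bound in terms of $e$ alone appears in \cite{CH}.

For simplicial toric rings, Hoa and St\"uckrad \cite{HS} decomposed $B$ into a direct sum of shifted monomial ideals of $A$ and proved that $B$ is generated over $A$ in degrees at most $e-c$. The full inequality \eqref{eq:EG} was obtained for these rings by Herzog and Hibi \cite{HH} when $X$ is smooth, by Nitsche \cite{Nit} when $B$ is seminormal, and by computer in a range of small cases \cite{BEN}. Garc\'ia-Marco, Gimenez and Gonz\'alez-S\'anchez \cite{GGG25} described the short resolution of a simplicial toric surface in terms of its semigroup, and deduced a combinatorial formula for its regularity. They later proved \eqref{eq:EG} for simplicial toric varieties of dimension at least three with one singular point \cite{GGG26}.

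\medskip

We work with a larger class of rings. We say that $B$ is an {\it abelian cover} of $A$ if it is graded by a finite abelian group, the variables are homogeneous, and the component of degree zero is $A$. Simplicial toric rings are abelian covers. In characteristic zero, so is every $B$ in which each variable has a power in $A$. Our main result, Theorem~\ref{thm:main}, bounds the local cohomology modules of an abelian cover one at a time. It implies \eqref{eq:EG} in the following cases:
\begin{itemize}
\item $B$ is a simplicial toric ring whose short resolution has length at most three. This includes {\it all simplicial toric varieties of dimension at most three}, with arbitrary singularities.
\item $B$ is an abelian cover and $X$ is {\it Cohen-Macaulay outside a finite set}. This includes all abelian covers for which $X$ is a surface, is locally Cohen-Macaulay, or has isolated singularities.
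\end{itemize}
We do not prove \eqref{eq:EG} for all simplicial toric rings. The first case left out is that of a fourfold with $\depth(B)=1$ and infinitely many non-Cohen-Macaulay points. There we bound every local cohomology module except $H^1_\fm(B)$.

\medskip

In Section~\ref{sec:covers}, we describe the generators of the components of $B$ as paths in a Cayley graph with $e$ vertices. In Section~\ref{sec:flows}, the acyclic flows in this graph give a complex of free $A$-modules, and we show that its shifts satisfy the conjectured bound (Theorem~\ref{thm:shifts}). We do not claim that this complex is a resolution. Instead, we prove in Section~\ref{sec:exact} that its homology has small support (Theorem~\ref{thm:exact}). As in the work of Gruson, Lazarsfeld and Peskine \cite{GLP}, this suffices to control local cohomology, and the bounds follow in Section~\ref{sec:reg}. In the last section, we construct abelian covers that violate \eqref{eq:EG}, so the hypothesis on the non-Cohen-Macaulay points cannot simply be dropped.

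\section{Abelian covers and their Cayley graphs}\label{sec:covers}

We keep the notation of the introduction and write $x_i$ also for its class in $B$. Vectors are compared componentwise.

\begin{definition}
The ring $B$ is an {\it abelian cover} of $A$ if it has a grading $B=\bigoplus_{g\in G}M_g$ by a finite abelian group $G$ such that $M_0=A$ and $x_i\in M_{g_i}$ for some $g_1,\ldots,g_c\in G$.
\end{definition}

This is a graded version of the notion studied in \cite{Par}, without any normality or flatness assumption. We always suppose, as we may, that $g_1,\ldots,g_c$ generate $G$.

\begin{example}\label{ex:covers}
(1) Let $\mA\subset\N^d$ consist of $n$ vectors with coordinate sum $D$, the last $d$ of which are $D$ times the canonical basis. Its semigroup algebra is a {\it simplicial toric ring}. The grading by $\Z\mA/D\Z^d$ makes it an abelian cover of $A$, and the resulting decomposition is that of \cite{HS,BEN}.

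(2) Suppose that $x_1^N,\ldots,x_c^N\in A$ for some $N$ invertible in $\kk$. Then the extension of fraction fields is Galois with abelian group of exponent dividing $N$, and the $x_i$ are eigenvectors. The invariants in $B$ are the elements of $A$, because $A$ is integrally closed. Hence the eigenspace decomposition makes $B$ an abelian cover.
\end{example}

Let $B$ be an abelian cover. Each $M_g$ is generated over $A$ by monomials in $x_1,\ldots,x_c$, so it is a graded $A$-module for the standard grading. Multiplication by a nonzero element of $M_{-g}$ embeds it in $A$. Thus $M_g$ has rank one, and $|G|=e$.

Let $f_1,\ldots,f_m\in A$ be the irreducible factors, up to scalars, of the forms $x_1^e,\ldots,x_c^e\in A$. We call them the {\it branch forms}. For a simplicial toric ring they are variables of $A$. Fix $e$-th roots of the $f_j$ in an algebraic closure of the fraction field of $B$, and for $\bfv\in\frac1e\Z^m$ set
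\[\bff^{\bfv}:=f_1^{v_1}\cdots f_m^{v_m},\qquad |\bfv|:=\sum_{j=1}^m v_j\deg(f_j).\]
After multiplying the variables by scalars, we have
\[x_i=\bff^{\bfa_i},\qquad \bfa_i\in\tfrac1e\N^m,\qquad |\bfa_i|=1\qquad (1\le i\le c).\]
By unique factorization, a monomial $\bff^\bfv$ in $x_1,\ldots,x_c$ belongs to $A=M_0$ if and only if $\bfv\in\N^m$. Therefore $g_i\mapsto\bfa_i+\Z^m$ identifies $G$ with a subgroup of $(\Q/\Z)^m$. We denote by $\{h\}\in[0,1)^m$ the representative of $h\in G$.

\begin{lemma}\label{lem:age}
If a sum $\bfv$ of vectors $\bfa_i$ has class $h\in G$, then $\bfv-\{h\}\in\N^m$. If $h\neq0$, then $|\{h\}|\ge1$. Moreover, $g_1,\ldots,g_c$ are distinct and nonzero, and $\{g_i\}=\bfa_i$.
\end{lemma}

\begin{proof}
The first assertion holds because $\bfv\ge0$. Every $h$ is the class of such a sum, and $|\bfv|$ is an integer. Hence $|\{h\}|$ is an integer, which is positive if $h\ne0$. As $I$ contains no nonzero linear form, $x_i\notin A$, so $g_i\ne0$. Now $\{g_i\}\le\bfa_i$ and $|\{g_i\}|\ge1=|\bfa_i|$ give $\{g_i\}=\bfa_i$. Finally, $g_i=g_{i'}$ implies $x_i=x_{i'}$ in $B$, and so $i=i'$.
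\end{proof}

In particular, $M_{g_i}=Ax_i$. The remaining components other than $M_0$ are indexed by
\[G^*:=G\setminus\{0,g_1,\ldots,g_c\},\qquad |G^*|=e-c-1.\]

\begin{definition}
Let $\Gamma$ be the directed graph on $G$ whose edges are the arrows $h\to h+g_i$ such that $h=0$ or $h+g_i\in G^*$. Such an edge has {\it label} $\bfa_i$. The {\it weight} $w(H)$ of a set of edges $H$ is the sum of their labels.
\end{definition}

No edge of $\Gamma$ enters $0$, and the only edge entering $g_i$ is $0\to g_i$. We regard subgraphs as sets of edges. Paths are directed, have no repeated vertices, and may have length zero. A graph is {\it acyclic} if it has no directed cycle.

\begin{lemma}\label{lem:gens}
For $h\in G$, the $A$-module $M_h$ is generated by the elements $\bff^{w(p)}$, where $p$ runs over the paths from $0$ to $h$ in $\Gamma$.
\end{lemma}

\begin{proof}
Consider a monomial $x_{i_1}\cdots x_{i_\ell}\in M_h$ in $x_1,\ldots,x_c$. If a nonempty product of consecutive factors lies in $M_0=A$, or an initial product of at least two factors lies in some $M_{g_i}=Ax_i$, then the monomial is an $A$-multiple of a shorter one. Otherwise, the partial sums of $g_{i_1},\ldots,g_{i_\ell}$ form a path in $\Gamma$. The result follows by induction on $\ell$.
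\end{proof}

\section{The complex of acyclic flows}\label{sec:flows}

In this section and the next one, we fix $g\in G^*$. A {\it route} is a path from $0$ to $g$ in $\Gamma$, and a {\it network} is a nonempty acyclic union of routes.

For a network $N$, let $P_N$ be the polytope of nonnegative real flows of value one from $0$ to $g$ that are supported on $N$. By flow decomposition, its vertices are the indicator vectors of the routes contained in $N$, and its nonempty faces are the polytopes $P_{N'}$ for the networks $N'\subset N$. Since $N$ is connected and carries a flow that is positive on all its edges,
\begin{equation}\label{eq:dim}
\dim P_N=\#\{\text{edges of }N\}-\#\{\text{vertices of }N\}+1 .
\end{equation}
Two of these polytopes meet in the flows supported on their common edges, which form a face of both. Hence they are the cells of a polyhedral complex $\mD$, whose vertices we identify with the routes.

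Let $\bfm(N)$ be the componentwise maximum of the weights of the routes contained in $N$. All these vectors lie in $\{g\}+\N^m$. After orienting the cells, we obtain a complex of graded $A$-modules
\[\mF:\ \cdots\longrightarrow F_1\longrightarrow F_0\longrightarrow M_g\longrightarrow0,\qquad F_i=\bigoplus_{\dim P_N=i}A(-|\bfm(N)|).\]
Its differential sends the basis element $\epsilon_N$ to $\sum\pm\,\bff^{\bfm(N)-\bfm(N')}\epsilon_{N'}$, where the sum runs over the facets $P_{N'}$ of $P_N$ and the signs are the incidence numbers. The last map sends $\epsilon_p$ to $\bff^{w(p)}$, and it is surjective by Lemma~\ref{lem:gens}.

This is the cellular construction of Bayer and Sturmfels \cite{BS}. When the edges of a graph carry independent variables, the role of acyclic subgraphs is known from network reliability \cite{SP} and from the resolutions of the associated ideals \cite{Moh}. Here the labels are repeated and share factors, so exactness has to be studied separately. We first bound the shifts.

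\begin{theorem}\label{thm:shifts}
Every network $N$ satisfies $|\bfm(N)|\le e-c+\dim P_N$. Hence $F_i$ is generated in degrees at most $e-c+i$.
\end{theorem}

\begin{proof}
Order the nonzero vertices of $N$ as $v_1,\ldots,v_\ell$ so that all edges between them go forward. Let $N_s$ be the graph induced by $N$ on $\{v_1,\ldots,v_s\}$. For a connected component $K$ of $N_s$, ignoring directions, let $W(K)$ be the total weight of the edges of $N$ that end in $K$. Let $\nu(K)$ be the number of vertices of $K$ among $g_1,\ldots,g_c$.

\smallskip
\noindent{\it Claim:} There is a vector $\sigma(K)\ge0$ with $|\sigma(K)|\ge\nu(K)-1$ such that $w(q)+\sigma(K)\le W(K)$ for every path $q$ in $N$ from $0$ to a vertex of $K$.

\smallskip
\noindent{\it Proof of the claim.} We use induction on $s$. Only the component $K$ containing $h=v_s$ is new. If $h$ is one of the $g_i$, it is the only vertex of $K$, and we take $\sigma(K)=0$.

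Otherwise $h\in G^*$, and the edges entering $h$ come from components $K_1,\ldots,K_r$ of $N_{s-1}$, with $r\ge1$. Set
\[\sigma(K):=\sigma(K_1)+\cdots+\sigma(K_r)+(r-1)\{h\}.\]
By Lemma~\ref{lem:age}, $|\sigma(K)|\ge\sum_i(\nu(K_i)-1)+r-1=\nu(K)-1$. Let $W_i$ be $W(K_i)$ plus the weight of the edges from $K_i$ to $h$, so that $W(K)=W_1+\cdots+W_r$.

A path $q$ from $0$ to a vertex of $K$ can contain $h$ only as its last vertex. Its vertices other than $0$ and $h$ therefore lie in a single $K_i$, say $K_1$. By induction,
\[w(q)+\sigma(K_1)\le W_1.\]
For each $i\ge2$, there is a path from $0$ to $h$ through $K_i$. Its weight is at least $\{h\}$, so induction also gives
\[\{h\}+\sigma(K_i)\le W_i.\]
The sum of these $r$ inequalities proves the claim.

\smallskip
The graph $N_\ell$ is connected, since each of its vertices leads to $g$. Suppose that it has $\nu$ vertices among the $g_i$ and $\nu^*$ vertices in $G^*$. By \eqref{eq:dim}, $N$ has $\nu+\nu^*+\dim P_N$ edges, and this number is $|w(N)|$. The claim gives $\bfm(N)+\sigma(N_\ell)\le w(N)$. Therefore
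\[|\bfm(N)|\le\nu^*+1+\dim P_N\le e-c+\dim P_N.\qedhere\]
\end{proof}

For $i=0$ and $B$ toric, this is the bound of \cite{HS} mentioned in the introduction.

\begin{example}\label{ex:curve}
Consider the monomial curve with exponents $0,1,e-1,e$, where $e\ge4$. Here $G=\Z/e\Z$, $g_1=1$, $g_2=-1$, $\bfa_1=\frac1e(1,e-1)$ and $\bfa_2=\frac1e(e-1,1)$. For $2\le g\le e-2$ there are two routes, of weights $g\bfa_1$ and $(e-g)\bfa_2$, and $\mD$ is the segment joining them. Their union $N$ has $\bfm(N)=\frac{e-1}{e}(e-g,g)$, so $\mF$ is
\[0\to A(-e+1)\to A(-g)\oplus A(-e+g)\to M_g\to0 .\]
This is the minimal resolution of $M_g$, and $\reg(B)=e-2=e-c$.
\end{example}

\section{Exactness of the complex}\label{sec:exact}

Let $J\subset\{1,\ldots,m\}$ and $\bfb\in\{g\}+\Z^m$. A subscript $J$ denotes projection to the coordinates in $J$. The localizations of $\mF$ are governed by the subcomplexes
\[\mD(J,\bfb):=\{P_N\mid \bfm(N)_J\le\bfb_J\}\subset\mD.\]

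\subsection{Contraction along a tree}

Let $T\subset\Gamma$ be a tree that contains $0$ and $g$ and is directed away from $0$. For a vertex $v$ of $T$, let $\mu(v)$ be the value of $w_J$ on the path from $0$ to $v$ in $T$. We say that a subgraph $H\subset\Gamma$ is {\it $T$-admissible} if it is acyclic, contains a route, has all its vertices in $T$, and satisfies
\begin{equation}\label{eq:adm}
\mu(v)+w_J(q)\le\bfb_J\quad\text{for every path $q$ in $H$ from a vertex $v$ to $g$}.
\end{equation}
The $T$-admissible networks define a subcomplex $\mD^T$ of $\mD$. Taking $v=0$ shows that $\mD^T\subset\mD(J,\bfb)$.

\begin{lemma}\label{lem:tree}
The complex $\mD^T$ is empty or contractible.
\end{lemma}

\begin{proof}
We use the fact that two order-preserving maps $\phi\le\psi$ between finite posets are homotopic \cite[Thm.~10.11]{Bjo}. Let $\mQ$ be the poset of $T$-admissible subgraphs, ordered by inclusion, and assume that it is nonempty. Sending $H$ to the union of its routes is an order-preserving retraction onto the poset of cells of $\mD^T$, and it lies below the identity. So it suffices to contract $\mQ$.

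List the vertices of $T$ as $v_0=0,v_1,\ldots,v_\ell$, each one after its parent, and let $\tau_i$ be the edge of $T$ entering $v_i$. Let $\mQ_i\subset\mQ$ consist of the graphs $H$ such that, for $1\le s\le i$, the edge $\tau_s$ belongs to $H$ and is the only edge of $H$ entering $v_s$. Then $\mQ_0=\mQ$ and $\mQ_\ell\subset\{T\}$. For $H\in\mQ_{i-1}$, put $\phi(H):=H\cup\{\tau_i\}$, and let $\psi(H)$ be obtained from $\phi(H)$ by deleting the other edges entering $v_i$.

We check that $\phi(H)\in\mQ_{i-1}$. Every path in $H$ that ends at the parent of $v_i$ lies in $T$. Such a path cannot start at $v_i$, so $\phi(H)$ is acyclic. For the same reason, a path $q$ in $\phi(H)$ from $v$ to $g$ that uses $\tau_i$ follows $T$ up to $v_i$, and then continues along a path $q'$ in $H$. Hence
\[\mu(v)+w_J(q)=\mu(v_i)+w_J(q')\le\bfb_J .\]

Next, $\psi(H)$ contains a route. Indeed, a route of $H$ that avoids $v_i$ survives. If a route of $H$ passes through $v_i$, its part after $v_i$ survives, and $\psi(H)$ also contains the path from $0$ to $v_i$ in $T$. The other conditions pass to subgraphs, so $\psi(H)\in\mQ_i$.

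The maps $\phi$ and $\psi$ preserve inclusions, $H\subset\phi(H)\supset\psi(H)$, and $\psi$ is the identity on $\mQ_i$. Thus $\mQ_{i-1}$ is homotopy equivalent to $\mQ_i$ for each $i$, and $\mQ$ is contractible.
\end{proof}

\begin{proposition}\label{prop:contractible}
Suppose that, for each $h\in G$, the vectors $w_J(p)$ of the paths $p$ from $0$ to $h$ have a least element. Then $\mD(J,\bfb)$ is empty or contractible.
\end{proposition}

\begin{proof}
Let $\mu(h)$ be this least element. Among the paths attaining it, choose one, $p_h$, with the fewest edges. Let $u\to h$ be its last edge, for $h\ne0$. The part of $p_h$ ending at $u$ attains $\mu(u)$. Otherwise, the walk formed by $p_u$ and $u\to h$ would contain a path contradicting the definition of $\mu(h)$. In particular, $p_u$ is shorter than $p_h$.

The last edges of the paths $p_h$ therefore form a spanning tree $T$, in which the path to $h$ attains $\mu(h)$. Let $P_N$ be a cell of $\mD(J,\bfb)$. As $N$ is a network, any path $q$ in $N$ from $v$ to $g$ is the final part of a route $p$ in $N$. Then $\mu(v)+w_J(q)\le w_J(p)\le\bfb_J$. Hence $\mD(J,\bfb)=\mD^T$, and Lemma~\ref{lem:tree} applies.
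\end{proof}

\subsection{Connectedness in two coordinates}

When $|J|=2$, the least elements above may not exist. We compensate for this by permuting the labels of a route, which uses the commutativity of $G$.

A {\it schedule} of a route $p$ is a map $\lambda$ from its vertices to $\Q_{\ge0}^J$ such that $\lambda(g)\le\bfb_J$ and $\lambda(u)+w_J(u\to v)\le\lambda(v)$ for each edge $u\to v$ of $p$. A route has a schedule if and only if it is a vertex of $\mD(J,\bfb)$.

\begin{lemma}\label{lem:schedules}
Let $p$ and $q$ be routes with schedules $\lambda_p$ and $\lambda_q$. If $\lambda_p(v)$ and $\lambda_q(v)$ are comparable at every common vertex $v$, then $p$ and $q$ lie in the same connected component of $\mD(J,\bfb)$.
\end{lemma}

\begin{proof}
For a vertex $v$ of $p\cup q$, let $\kappa(v)$ be the least of the values $\lambda_p(v)$, $\lambda_q(v)$ that are defined. Assign $v$ to $p$ if it lies on $p$ and $\lambda_p(v)=\kappa(v)$, and to $q$ otherwise. For each $v\neq0$, select the edge entering $v$ in the route to which $v$ is assigned. Every selected edge satisfies
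\begin{equation}\label{eq:kappa}
\kappa(u)+w_J(u\to v)\le\kappa(v).
\end{equation}

Suppose that the selected edges contain a directed cycle. Then $\kappa$ is constant on it. If $u\to v$ is on the cycle and $v$ is assigned to $p$, then $\kappa(u)\le\lambda_p(u)\le\lambda_p(v)=\kappa(u)$, so $u$ is also assigned to $p$. The cycle is thus contained in $p$ or in $q$, which is impossible.

Hence the selected edges form a tree $T$ directed away from $0$, and $\mu\le\kappa$ by \eqref{eq:kappa}. It follows that $p$ and $q$ both satisfy \eqref{eq:adm}. They are vertices of $\mD^T$, which is connected by Lemma~\ref{lem:tree}.
\end{proof}

\begin{lemma}\label{lem:reorder}
Let $p$ be a route with the fewest edges in its component of $\mD(J,\bfb)$. Then every permutation of the labels of $p$ defines a route in that component.
\end{lemma}

\begin{proof}
It is enough to interchange two distinct consecutive labels. Let $v_0,\ldots,v_\ell$ be the vertices of $p$, and note that $v_2,\ldots,v_\ell\in G^*$. Let $\lambda_r$ be the projection to $J$ of the sum of the first $r$ labels. These vectors form a schedule of $p$. The interchange replaces one vertex $v_s$, with $0<s<\ell$, by some $v'\ne v_s$. It replaces $\lambda_s$ by a vector $\lambda'$ with
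\begin{equation}\label{eq:chain}
\lambda_0\le\cdots\le\lambda_{s-1}\le\lambda'\le\lambda_{s+1}\le\cdots\le\lambda_\ell .
\end{equation}
We have $v'\ne0$, since $v_{s+1}\in G^*$. Consider the following walk in $\Gamma$:
\[\begin{cases}
v_0,\ldots,v_{s-1},v',v_{s+1},\ldots,v_\ell&\text{if } v'\in G^*,\\
v_0,v',v_{s+1},\ldots,v_\ell&\text{if } v'=g_i\text{ for some }i.
\end{cases}\]
Give its terms the corresponding values in \eqref{eq:chain}. These satisfy the inequalities of a schedule; in the second case this uses $\lambda'\ge(\bfa_i)_J$, from Lemma~\ref{lem:age}. If $v'$ occurs twice, remove the closed walk between its occurrences and keep the first value.

We obtain a route $q$ with a schedule. Since $q$ avoids $v_s$, the values of the two schedules at any common vertex belong to the chain \eqref{eq:chain}. By Lemma~\ref{lem:schedules}, $q$ lies in the component of $p$. It cannot be shorter than $p$, so it is the sequence obtained by the interchange.
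\end{proof}

The next proof uses the classical rearrangement of a zero-sum sequence of real numbers, as in the study of primitive partition identities \cite[Chap.~6]{Stu}.

\begin{proposition}\label{prop:connected}
If $|J|\le2$, then $\mD(J,\bfb)$ is empty or connected.
\end{proposition}

\begin{proof}
For $|J|\le1$, this follows from Proposition~\ref{prop:contractible}. Assume that $J=\{1,2\}$ and that the complex is nonempty, so $b_1,b_2\ge0$. If $b_1=0$, all values of all schedules are comparable, and Lemma~\ref{lem:schedules} applies. Suppose that $b_1>0$, and define $\varphi(z_1,z_2):=b_2z_1-b_1z_2$.

Take a component and a route $p$ with the fewest edges in it. We have $\bfb_J-w_J(p)=(n_1,n_2)\in\N^2$. Form a list with the projections to $J$ of the labels of $p$, together with $n_1$ copies of $(1,0)$ and $n_2$ copies of $(0,1)$. Its members lie in $[0,1]^2$ and have sum $\bfb_J$. Their images under $\varphi$ therefore lie in $[-b_1,b_2]$ and have sum zero.

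Order the list as follows. If the current partial sum $z$ has $\varphi(z)\le0$, take next a member on which $\varphi\ge0$. Otherwise take one on which $\varphi<0$. This is always possible, and every partial sum satisfies
\begin{equation}\label{eq:strip}
-b_1<\varphi(z)\le b_2 .
\end{equation}
By Lemma~\ref{lem:reorder}, the induced order of the labels defines a route in the same component. Set $\lambda(0)=0$, and let $\lambda(v)$ be the partial sum reached just after the label of the edge entering $v$. This is a schedule. Its values satisfy \eqref{eq:strip} and $\lambda(v)\in\{v\}_J+\Z^2$.

Now do this in two components. At a common vertex of the two routes, the schedules differ by some $z\in\Z^2$ with $|\varphi(z)|<b_1+b_2$. If $z$ had a positive and a negative entry, we would have $|\varphi(z)|\ge b_1+b_2$. So the two values are comparable, and the components coincide by Lemma~\ref{lem:schedules}.
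\end{proof}

\subsection{The support of the homology}

For $i\ge0$, let $\mH_i$ be the homology of $\mF$ at $F_i$. In particular, $\mH_0=\ker(F_0\to M_g)/\operatorname{im}(F_1\to F_0)$.

\begin{theorem}\label{thm:exact}
Let $\fp$ be a prime ideal of $A$.
\begin{enumerate}[\rm(a)]
\item If $B_\fp$ is a free $A_\fp$-module, then $(\mH_i)_\fp=0$ for all $i\ge0$.
\item If $\fp$ contains at most two branch forms, then $(\mH_0)_\fp=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Set $J:=\{j\mid f_j\in\fp\}$ and $S:=\kk[t_1,\ldots,t_m][t_j^{-1}\mid j\notin J]$. Map $S$ to $A_\fp$ by $t_j\mapsto f_j$. Let $L\subset S$ be the ideal generated by the monomials $\mathbf t^{w(p)-\{g\}}$, where $p$ runs over the routes. Division by $\bff^{\{g\}}$ identifies $(M_g)_\fp$ with $LA_\fp$.

Replacing $f_j$ by $t_j$ in the definition of $\mF$ gives a complex
\[\mF':\ \cdots\to F_1'\to F_0'\to L\to0\]
of multigraded $S$-modules, with $F'_\bullet\otimes_SA_\fp=(F_\bullet)_\fp$. Its component of multidegree $\bfb-\{g\}$ is zero if $\mD(J,\bfb)$ is empty. Otherwise it is the augmented cellular chain complex of $\mD(J,\bfb)$ over $\kk$.

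(a) Each $(M_h)_\fp$ is free of rank one. By Lemma~\ref{lem:gens} and Nakayama's lemma, it is generated by $\bff^{w(p)}$ for a single path $p$ from $0$ to $h$. For any other such path $q$, we have $\bff^{w(q)-w(p)}\in A_\fp$, and unique factorization gives $w_J(p)\le w_J(q)$. Hence $\mF'$ is exact by Proposition~\ref{prop:contractible}, and $L$ is principal. A bounded exact complex of free modules splits, so $\mF'\otimes_SA_\fp$ is exact. As $L\otimes_SA_\fp\cong LA_\fp$, this complex is $\mF_\fp$.

(b) By Proposition~\ref{prop:connected}, $F'_1\to F'_0\to L\to0$ is exact. By right exactness of the tensor product, it suffices to show that $L\otimes_SA_\fp\cong LA_\fp$, that is, $\operatorname{Tor}_1^S(S/L,A_\fp)=0$. The module $S/L$ has a finite filtration with factors of the form $S/\langle t_j\mid j\in J'\rangle$, where $J'\subset J$. The forms $f_j$, $j\in J'$, are at most two coprime elements of $\fp$, so they form a regular sequence in $A_\fp$. The Koszul complex shows that $\operatorname{Tor}_1^S(-,A_\fp)$ vanishes on each factor, and hence on $S/L$.
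\end{proof}

\section{Bounds for the regularity}\label{sec:reg}

The following lemma is a standard variant of \cite[Lem.~1.6]{GLP}; see also \cite{Cha}. We include the proof of the form we need.

\begin{lemma}\label{lem:GLP}
Let $\cdots\to F_1\to F_0\to M\to0$ be a complex of finitely generated graded $A$-modules that is exact at $M$, and let $\mH_i$ be its homology at $F_i$. Let $r\in\Z$ and $j\in\N$. Assume that, for all $i\ge0$, the module $F_i$ is free and generated in degrees at most $r+i$, and $\dim\mH_i\le j+i$. Then $H^j_\fm(M)_s=0$ for all $s>r-j$.
\end{lemma}

\begin{proof}
Let $Z_i$ and $C_i$ be the kernel and the image of the map leaving $F_i$, so that $C_0=M$. Fix $s>r-j$. We have $H^{j+i}_\fm(F_i)_s=0$: the module is zero unless $j+i=d$, and in that case it vanishes in degrees above $r+i-d=r-j$. Hence $H^{j+i}_\fm(C_i)_s$ embeds in $H^{j+i+1}_\fm(Z_i)_s$. Since $Z_i/C_{i+1}=\mH_i$ has dimension at most $j+i$, the latter space is a quotient of $H^{j+i+1}_\fm(C_{i+1})_s$. Local cohomology vanishes in indices above $d$, and we conclude by descending induction on $i$.
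\end{proof}

Let $\delta(X)$ be the dimension of the set of points at which $X$ is not Cohen-Macaulay, with $\delta(X)=-1$ if there are none.

\begin{theorem}\label{thm:main}
Let $B$ be an abelian cover of $A$ and let $j\in\N$. Then
\[H^j_\fm(B)_s=0\qquad\text{for all } s>e-c-j\]
in each of the following cases:
\begin{enumerate}[\rm(a)]
\item $j>\delta(X)$;
\item $j\ge d-3$, and any three distinct branch forms generate an ideal of height three.
\end{enumerate}
\end{theorem}

\begin{proof}
The components $M_0=A$ and $M_{g_i}\cong A(-1)$ have regularity at most $1\le e-c$. Fix $g\in G^*$. By Theorem~\ref{thm:shifts} and Lemma~\ref{lem:GLP}, we only need to prove that $\dim\mH_i\le j+i$ for all $i\ge0$.

(a) The non-Cohen-Macaulay locus of $\operatorname{Spec}(B)$ has dimension at most $\delta(X)+1\le j$. Let $\fp\subset A$ be a prime with $\dim(A/\fp)>j$. For every prime $\mathfrak q$ of $B$ over $\fp$, the ring $B_{\mathfrak q}$ is Cohen-Macaulay of the same dimension as $A_\fp$. So $B_\fp$ is a maximal Cohen-Macaulay module over the regular local ring $A_\fp$, and it is free. By Theorem~\ref{thm:exact}(a), $\dim\mH_i\le j$ for all $i$.

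(b) The module $B$ is torsion-free, so it is free at all primes of height at most one. Theorem~\ref{thm:exact}(a) gives $\dim\mH_i\le d-2\le j+i$ for $i\ge1$. A prime of height at most two contains at most two branch forms, so Theorem~\ref{thm:exact}(b) gives $\dim\mH_0\le d-3\le j$.
\end{proof}

\begin{corollary}\label{cor:covers}
Let $B$ be an abelian cover with $\depth(B)>\delta(X)$. Then $\reg(B)\le e-c$. In particular, this holds whenever $X$ is Cohen-Macaulay outside a finite set.
\end{corollary}

\begin{proof}
We have $H^j_\fm(B)=0$ for $j<\depth(B)$, and Theorem~\ref{thm:main}(a) covers the other indices. For the last assertion, note that $\depth(B)\ge1$.
\end{proof}

\begin{corollary}\label{cor:toric}
A simplicial toric ring $B$ satisfies $\reg(B)\le e-c$ under any of the following hypotheses:
\begin{enumerate}[\rm(1)]
\item $\dim(X)\le3$;
\item the short resolution of $B$ has length at most three;
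\item $X$ is Cohen-Macaulay outside a finite set.
\end{enumerate}
Moreover, the sheaf $\mathcal O_X$ is $(e-c)$-regular if $\dim(X)\le4$ or $\delta(X)\le1$.
\end{corollary}

\begin{proof}
The branch forms are distinct variables, so Theorem~\ref{thm:main} applies to all $j\ge d-3$. This proves (2), since $\pd_A(B)\le3$ means that $\depth(B)\ge d-3$. Case (1) follows because $d\le4$ and $\depth(B)\ge1$, and (3) is Corollary~\ref{cor:covers}. The last assertion only involves the modules $H^j_\fm(B)=\bigoplus_sH^{j-1}(X,\mathcal O_X(s))$ with $j\ge2$. All of them are covered by Theorem~\ref{thm:main} when $d\le5$ or $\delta(X)\le1$.
\end{proof}

The bound is attained by hypersurfaces, by the curves of Example~\ref{ex:curve}, and by cones over these curves.

For a simplicial toric surface, the shifts of the short resolution are identified in \cite[Thm.~2.4]{GGG25} with the Ap\'ery set and four exceptional subsets of the semigroup. In the notation of that paper, Corollary~\ref{cor:toric} says that the Ap\'ery set lies in degrees at most $e-c$, the sets $E^{2,0}_{\mathcal S}$, $E^{3,0}_{\mathcal S}$ and $E^{3,1}_{\mathcal S}$ in degrees at most $e-c+1$, and $E^{3,3}_{\mathcal S}$ in degrees at most $e-c+2$. We also obtain a consequence for iterated sumsets.

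\begin{corollary}
Let $r\le3$, and let $\mA\subset\Z^r$ be a finite set such that $\mA-\mA$ generates $\Z^r$. Suppose that its convex hull is a simplex $\Delta$. Then the cardinality of the $s$-fold sumset $s\mA$ is given by a polynomial in $s$ for all $s\ge r!\operatorname{vol}(\Delta)-|\mA|+r+1$.
\end{corollary}

\begin{proof}
The algebra $B$ of the semigroup generated by $\mA\times\{1\}$ is a simplicial toric ring with Hilbert function $s\mapsto|s\mA|$. It has $e=r!\operatorname{vol}(\Delta)$ and $c=|\mA|-r-1$. Since $H^0_\fm(B)=0$, Corollary~\ref{cor:toric} shows that all its local cohomology modules vanish in degrees $s\ge e-c$. By the Grothendieck-Serre formula, the Hilbert function and the Hilbert polynomial agree in those degrees.
\end{proof}

\section{Abelian covers of large regularity}

We finish by showing that \eqref{eq:EG} fails for general abelian covers. The idea of turning an ideal of Mayr-Meyer type into a prime ideal of small degree is due to McCullough and Peeva \cite{MP}, who used Rees-like algebras. Here we do it by extracting roots.

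\begin{proposition}\label{prop:counter}
Let $h_1,\ldots,h_c$ be nonzero forms of degree one or two in a polynomial ring $A_0$ over $\kk$. There is an abelian cover $B$ of codimension $c$ and degree $2\cdot4^c$ such that the syzygies of $h_1,\ldots,h_c$ are generated in degrees at most $\reg(B)$.
\end{proposition}

\begin{proof}
Set $A:=A_0[u,z,y_1,\ldots,y_c]$, and consider the cubics $q_i:=h_iu^{2-\deg h_i}y_i$. Let $K$ be an algebraic closure of the fraction field of $A_0[u]$. Choosing roots in $K$, define
\[x_i:=(h_iu^{2-\deg h_i})^{1/4}\,u^{1/8}\,y_i^{1/4}z^{1/8}\in K[y_1^{1/4},\ldots,y_c^{1/4},z^{1/8}],\]
so that $x_i^4=q_i(uz)^{1/2}$. The domain $B:=A[x_1,\ldots,x_c]$ is finite over $A$. It is graded by the exponents of $y_1,\ldots,y_c,z$ modulo $\Z$.

A Laurent monomial $x_1^{n_1}\cdots x_c^{n_c}$ has class zero exactly when $4$ divides every $n_i$ and $8$ divides $\sum n_i$. In that case it equals $(uz)^{\sum n_i/8}\prod q_i^{n_i/4}$, which is homogeneous of degree $\sum n_i$. It follows that $B$ is standard graded, that $M_0=A$, and that the grading group has order $2\cdot4^c$. The classes of the $x_i$ are distinct and nonzero, so there are no linear relations among the variables.

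The component of the class of $z^{1/2}$ is $(uz)^{1/2}\langle q_1,\ldots,q_c\rangle$. Thus the ideal $\langle q_1,\ldots,q_c\rangle\subset A$ has regularity at most $\reg(B)-1$, and the syzygies of the $q_i$ are generated in degrees at most $\reg(B)$.

If $(s_i)_i$ is a syzygy of the $h_i$, then $(s_iu^{\deg h_i}\prod_{l\ne i}y_l)_i$ is a syzygy of the $q_i$. Express it in terms of those generators and set $u=z=y_1=\cdots=y_c=1$. This writes $(s_i)_i$ as a combination of syzygies of the $h_i$ whose homogeneous components have degree at most $\reg(B)$.
\end{proof}

For every $r\ge1$, Koh \cite{Koh} constructed an ideal generated by $22r-2$ forms of degree at most two that has a minimal first syzygy of degree at least $2^{2^{r-1}}$; see also \cite[Sect.~1]{MP}. Proposition~\ref{prop:counter} then gives abelian covers with
\[e=2^{44r-3}\qquad\text{and}\qquad\reg(B)\ge2^{2^{r-1}}.\]
So no polynomial in $e$ bounds the regularity of all abelian covers. A proof of \eqref{eq:EG} for all simplicial toric rings will have to use more than the grading by $G$, as Theorem~\ref{thm:main}(b) does through the branch forms.

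\end{document}
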